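\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Sharp large data local well-posedness]{Sharp large data local well-posedness for KdV-type equations with polynomial nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53, 35G25}

\begin{document}

\begin{abstract}
We find the exact range of Sobolev exponents in which the equation
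\[(\partial_t+\partial_x^3)u=F(u,u_x,u_{xx})\]
is locally well-posed for large data and for every polynomial \(F\) vanishing to second order at the origin. Harrop-Griffiths proved well-posedness in the translation invariant space \(l^1H^s\) for \(s>\frac92\). We prove it for \(s\geq\frac{11}4\), with unconditional uniqueness, both in \(l^1H^s\) and in the larger space of \(H^s\) functions with bounded primitive. For every \(s<\frac{11}4\) we prove norm inflation whenever \(F\) contains the term \(u_{xx}^3\).
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}(\partial_t+\partial_x^3)u=F(u,u_x,u_{xx}),\qquad u\colon[0,T]\times\R\rightarrow\mathbb{C},\vspace{3pt}\\u(0)=u_0,\end{array}\right.
\end{equation}
where \(F(z_0,z_1,z_2)\) is a complex polynomial of degree \(m\), all of whose monomials have degree at least two. We write \(\Lc=\partial_t+\partial_x^3\) and \(Ju=(u,u_x,u_{xx})\).

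The linearization of \eqref{eq:main} has a second order term with coefficient \(F_{z_2}(Ju)\). A high frequency wave is amplified by the exponential of a primitive of this coefficient, which leads to a Mizohata-type condition for well-posedness (see \cite{A}). The only monomial for which \(H^s\) does not control this primitive is \(uu_{xx}\), and Pilod \cite{P} showed that this term destroys the smoothness of the flow in every \(H^s\).

Kenig-Ponce-Vega \cite{KPV2} solved \eqref{eq:main} in weighted Sobolev spaces of high order. Harrop-Griffiths \cite{HG1} replaced the weights by the summability condition of Marzuola-Metcalfe-Tataru \cite{MMT} and obtained large data well-posedness in a space \(l^1H^s\) for \(s>\frac92\). In \cite{HG2} he obtained the same range in \(H^s\) when \(uu_{xx}\) is absent. Both papers give lower exponents for particular \(F\).

Later work concerns special classes of nonlinearities. Hirayama-Kinoshita-Okamoto \cite{HKO} treated real quadratic nonlinearities for data in \(H^3\) with bounded primitive, and at lower regularity when \(u_{xx}^2\) is absent. Chen-Chen-Wang \cite{CCW} recently proved well-posedness in \(H^s\), \(s\geq\frac34\), for cubic nonlinearities with two derivatives in total and data that are small in \(L^2\). They also report that Chen-Chen-Xiao proved failure of \(C^3\) dependence below \(H^{3/4}\) for a subclass of these equations. If \(F=u_{xx}^3\) then \(w=u_{xx}\) solves \(\Lc w=(w^3)_{xx}\), which belongs to the class of \cite{CCW} and suggests the exponent \(2+\frac34\). We show that this is the threshold for the whole class \eqref{eq:main}, with no restriction on the size of the data.

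Throughout, \(K,M,N\) denote elements of \(\{1,2,4,\dots\}\). Fix a smooth even \(\varphi\) that equals \(1\) on \([-1,1]\) and is supported in \([-2,2]\). Let \(P_{\leq N}\) have symbol \(\varphi(\xi/N)\), and put \(P_1=P_{\leq1}\), \(P_N=P_{\leq N}-P_{\leq N/2}\) for \(N\geq2\), \(P_{>N}=1-P_{\leq N}\) and \(u_N=P_Nu\). The space of \cite{HG1} has the equivalent norm
\[
\|u\|_{l^1H^s}^2=\sum_NN^{2s}\Big(\sum_{k\in\mathbb{Z}}\|u_N\|_{L^2([kN^2,(k+1)N^2))}\Big)^2 .
\]
As in \cite{HKO} we also use the larger space \(\Mc^s\) with norm
\[
\|u\|_{\Mc^s}=\|u\|_{H^s}+[u],\qquad [u]=\sup_{x_1<x_2}\Big|\int_{x_1}^{x_2}P_1u\,dx\Big| .
\]
Let \(c_0\) be the coefficient of \(uu_{xx}\) in \(F\), and set
\[
\|u\|_*=\|u\|_{H^{11/4}}+|c_0|\,[u],\qquad d=\max\{1,\deg F_{z_2}\},
\]
where the term \(|c_0|[u]\) is omitted if \(c_0=0\). Our main result is the following.

\begin{theorem}\label{thm:main}
Let \(s\geq\frac{11}4\). Let \(\Dc^s\) be \(l^1H^s\) or \(\Mc^s\); if \(c_0=0\) we also allow \(\Dc^s=H^s\). There is \(C=C(F,s)\) such that, for every \(R>0\), the equation \eqref{eq:main} is well-posed for data in \(\{u_0\in\Dc^s:\|u_0\|_*<R\}\) on the interval \([0,T]\), where \(T=e^{-C(R+R^d)}\).
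\end{theorem}

Here well-posedness has three parts. There is a solution \(u\in C([0,T],\Dc^s)\). It is the only distributional solution in \(C([0,T],H^{11/4})\). Finally, the map \(u_0\mapsto u\in C([0,T],\Dc^s)\) is analytic, and Lipschitz on bounded sets. By uniqueness, \(u\) is real if \(F\) and \(u_0\) are real.

The range of \(s\) is optimal, as the next result shows.

\begin{theorem}\label{thm:ill}
Suppose the coefficient \(c\) of \(u_{xx}^3\) in \(F\) is nonzero. Let \(s<\frac{11}4\) and let \(\Dc^s\) be \(l^1H^s\), \(\Mc^s\) or \(H^s\). For every \(\epsilon>0\) there are \(\tau\in(0,\epsilon)\) and a smooth solution of \eqref{eq:main} on \([0,\tau]\), with Schwartz initial data, such that
\[
\|u(0)\|_{\Dc^s}<\epsilon,\qquad\|u(\tau)\|_{\Dc^s}>\epsilon^{-1}.
\]
If \(F\) is real and \(c<0\), the solution can be taken to be real.
\end{theorem}

When \(d=1\) our existence time has the form \(e^{-C\|u_0\|}\), which is the time stated for all \(F\) in the arXiv versions of \cite{HG1,HG2}. For \(d>1\) ours is shorter, because the higher order part of \(F\) also contributes to the amplification. The following example has \(d=2\). It shows that the time \(e^{-C\|u_0\|}\) is not valid for all \(F\) when complex data are allowed, and that the power \(R^d\) cannot in general be lowered.

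\begin{theorem}\label{thm:time}
Let \(F=-3u^2u_{xx}-9uu_x^2-3u^4u_x\) and \(s\geq\frac{11}4\). There is \(c_1>0\) such that, for all large \(R\), there is a complex-valued \(u_0\in C_c^\infty\) with \(\|u_0\|_{l^1H^s}\leq R\) for which \eqref{eq:main} has no solution in \(C([0,e^{-c_1R^2}],H^{11/4})\).
\end{theorem}

The proof of Theorem \ref{thm:main} begins as in Bejenaru-Tataru \cite{BT} and \cite{HG1}. We rescale, freeze the low frequencies of the data, and remove the resulting linear second order term by a gauge transformation of the type used in \cite{HO,KPV2}. We then work in a space of functions that are dominated pointwise by sums of free waves. This space inherits the bilinear estimate for free waves, together with the smoothing and maximal function estimates of \cite{KPV1}, and these suffice for terms of degree three and higher. Similar combinations of estimates appear in \cite{Po,CCW}, and our treatment of the Duhamel term is a version of a decomposition from \cite{BIKT,Po}.

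The advantage of pointwise domination is that it survives multiplication by bounded functions. This allows us to treat the quadratic terms inside the contraction argument by a normal form in the sense of Shatah \cite{S}, based on the identity
\begin{equation}\label{eq:identity}
\Lc(uv)=u\Lc v+v\Lc u+3(u_xv_x)_x .
\end{equation}
For uniqueness we run the same estimates on time intervals whose length depends on the frequency, a device taken from \cite{IKT}, and lengthen the intervals inductively. Theorem \ref{thm:ill} adapts the modulation and small dispersion arguments of Christ-Colliander-Tao \cite{CCT1,CCT2}. Theorem \ref{thm:time} uses the known linearization of the Calogero-Degasperis-Ibragimov-Shabat equation \cite{Ca}.

Section \ref{sect:spaces} contains the function spaces and the multilinear estimates, Section \ref{sect:scaling} the rescaling and the gauge, and Section \ref{sect:lin} the linear theory. Theorem \ref{thm:main} is proved in Section \ref{sect:proof} and the other two theorems in Section \ref{sect:sharp}.

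\begin{remark}
Theorems \ref{thm:main} and \ref{thm:ill} determine the threshold for the class of all \(F\), for real or complex solutions. For complex solutions they also determine it for each \(F\) containing \(u_{xx}^3\). For other individual nonlinearities the threshold can be lower, as for KdV or in \cite{HG2,HKO,CCW}, and we do not determine it.
\end{remark}

\section{Spaces}\label{sect:spaces}

\subsection{Definitions}

In Sections \ref{sect:spaces}--\ref{sect:proof} we fix \(s\geq\frac{11}4\) and an integer \(r\geq s+20\). Implicit constants may depend on \(F\), \(s\) and \(r\). Space-time norms are taken over \([0,1]\times\R\).

An \emph{\(M\)-wave} is a function \(z=e^{-t\partial_x^3}z(0)\), where \(z(0)\in L^2\) has Fourier support in \(\{M/4\leq|\xi|\leq4M\}\), or in \(\{|\xi|\leq4\}\) if \(M=1\). Let
\[
\omega(M,N)=\max\{(M/N)^{7/8},(N/M)^{9/8}\}
\]
and define
\[
\|u\|_{E_N}=\inf\Big\{\sum_{i=1}^\infty\omega(M_i,N)\|z_i(0)\|_{L^2}:\ |u|\leq\sum_i|z_i|\text{ a.e., }z_i\text{ an \(M_i\)-wave}\Big\}.
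\]
This norm is monotone in \(|u|\), invariant under translation in \(x\) and countably subadditive. It dominates the \(L^\infty_tL^2_x\) norm, so \(E_N\) is a Banach space. Since \(\omega\) is submultiplicative,
\begin{equation}\label{est:EMN}
\|u\|_{E_N}\leq\omega(M,N)\|u\|_{E_M}.
\end{equation}
Sums may be replaced by integrals: for a measurable family of \(M\)-waves \(z_\alpha\),
\begin{equation}\label{est:super}
\Big\|\int|z_\alpha|\,d\alpha\Big\|_{E_N}\leq\omega(M,N)\int\|z_\alpha(0)\|_{L^2}\,d\alpha .
\end{equation}
Indeed, a Bochner integrable function is the sum of a series of simple functions whose \(L^1\) norms add up to arbitrarily little more than its own. In particular, convolution in \(x\) with an \(L^1\) function is bounded on \(E_N\).

Given \(\Lambda\in\{1,2,4,\dots,\infty\}\), let \(\Ic_N\) be the partition of \([0,1]\) into intervals of length \(\tau_N=\min\{1,\Lambda^2N^{-2}\}\). We work simultaneously in three settings, each specified by \(\Lambda\), a partition \(\Qc_N\) of \(\R\) and an exponent \(q\).
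\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
&\(\Lambda\)&\(\Qc_N\)&\(q\)\\\hline
(a)&\(\infty\)&\(\{\R\}\)&\(2\)\\
(b)&\(\infty\)&\(\{[kN^2,(k+1)N^2):k\in\mathbb{Z}\}\)&\(2\)\\
(c)&arbitrary&\(\{\R\}\)&\(\infty\)
\end{tabular}
\end{center}
Settings (a) and (b) correspond to \(H^s\) and \(l^1H^s\). Finite values of \(\Lambda\) are needed only for uniqueness, and no constant below depends on \(\Lambda\). A superscript \(\circ\) on a norm means that it is taken in setting (c), with the current value of \(\Lambda\).

If \(U\) is a mixed Lebesgue space or one of the spaces \(E_M\), we put
\[
\|u\|_{U;N}=\sup_{I\in\Ic_N}\sum_{Q\in\Qc_N}\|\one_{I\times Q}u\|_U .
\]
Convolution in \(x\) with an \(L^1\) function is bounded in these norms, because a translate of \(Q\) meets at most two members of \(\Qc_N\). The partitions are nested, and in each setting at most one of the two families is nontrivial. Counting intervals gives
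\begin{equation}\label{est:change}
\|u\|_{U;N}\leq\jb{M/N}^2\|u\|_{U;M},\qquad\|u\|_{L^2_{t,x};N}\leq\jb{M/N}\|u\|_{L^2_{t,x};M}.
\end{equation}
We define
\begin{gather*}
\|u\|_{E^\sigma}=\big\|N^\sigma\|u_N\|_{E_N;N}\big\|_{\ell^q_N},\\
\|f\|_{Z^\sigma}=\big\|N^\sigma\|f_N\|_{L^2_{t,x};N}\big\|_{\ell^q_N},\qquad
\|f\|_{W^\sigma}=\big\|N^\sigma\|f_N\|_{L^1_xL^2_t;N}\big\|_{\ell^q_N}.
\end{gather*}
Solutions and nonlinear terms are measured by
\begin{align*}
\|u\|_{X^\sigma}&=\|u\|_{E^\sigma}+\|\Lc u\|_{Z^{\sigma-1}},\\
\|f\|_{Y^\sigma}&=\|f\|_{Z^{\sigma-1}}+\inf_{f=\Lc h+f^1+f^2}\big(\|h\|_{E^\sigma}+\|f^1\|_{Z^\sigma}+\|f^2\|_{W^{\sigma-1}}\big).
\end{align*}
Thus \(Z^\sigma\) and \(Z^{\sigma-1}\cap W^{\sigma-1}\) embed in \(Y^\sigma\). In settings (a) and (b), \(X^s\) embeds in \(C([0,1],H^s)\) and \(C([0,1],l^1H^s)\) respectively. This is because \(\|\partial_tu_N\|_{L^2_{t,x};N}\) is finite for each \(N\) and \(\sum u_N\) converges uniformly in \(t\).

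For the term \(uu_{xx}\) we need the low frequency seminorm
\[
\|u\|_B=\inf_{P_1u=b_x+e}\big(\|b\|_{L^2_{t,x}}+\|b_t\|_{L^2_{t,x}}+\|e\|_{L^1_xL^\infty_t}\big)
\]
and the space \(V=L^1+\partial_xL^2\), which we use both on \(\R\) and on \([0,1]\times\R\). Coefficients depending only on \(x\) are measured in the Banach algebra \(\Gc\) with norm
\[
\|g\|_\Gc=\|g\|_{L^\infty}+\|g'\|_{H^r}.
\]
Multiplication by \(g\in\Gc\) is bounded on \(H^r\), and also on \(V\) since \(gb_x=(gb)_x-g'b\).

\subsection{Estimates}

Let \(\psi\) be a fixed smooth function supported in \(\{\frac15\leq|\xi|\leq5\}\), or in \(\{|\xi|\leq5\}\) when \(N=1\), and let
\[
k_N(t,x)=\frac1{2\pi}\int e^{i(x\xi+t\xi^3)}\psi(\xi/N)\,d\xi,\qquad|t|\leq1 .
\]
Integration by parts gives
\begin{equation}\label{est:kernel}
|k_N|\lesssim N(1+N|x|+N^3|t|)^{-10}\qquad\text{if }xt\geq0\text{ or }|x|\geq100N^2|t|.
\end{equation}
In the remaining region van der Corput's lemma gives \(|k_N|\lesssim N\jb{N^3t}^{-1/2}\lesssim N\jb{Nx}^{-1/2}\).

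\begin{lemma}
We have
\begin{gather}
\|u\|_{L^\infty_tL^2_x}+N^{-1/2}\|u\|_{L^\infty_{t,x}}+N\|u\|_{L^\infty_xL^2_t}\lesssim\|u\|_{E_N},\label{est:basic}\\
\|u\|^\circ_{L^2_xL^\infty_t;N}\lesssim M^{3/4}\jb{M/N}^{1/2}\|u\|^\circ_{E_M;M}.\label{est:max}
\end{gather}
If \(M\leq N\) and \(\theta(M,N)=M^{-3/4}+(M/N)^{1/8}\), then
\begin{equation}\label{est:bil}
\|uv\|_{L^2_{t,x}}\lesssim\theta(M,N)M^{3/4}N^{-1}\|u\|_{E_M}\|v\|_{E_N}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(z\) be an \(M\)-wave with \(\|z(0)\|_{L^2}=1\). Bernstein's inequality gives \(\|z\|_{L^\infty}\lesssim M^{1/2}\). We also have \(\|z\|_{L^\infty_xL^2_t}\lesssim M^{-1}\): for \(M\geq2\) this is Plancherel's theorem in the variable \(\xi^3\), and for \(M=1\) it follows from the \(L^\infty\) bound. As \(\omega(M,N)\geq\max\{(M/N)^{1/2},N/M\}\), we obtain \eqref{est:basic}.

For an interval \(I\subset[0,1]\), a \(TT^*\) argument and the kernel bounds give
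\[
\|\one_Iz\|_{L^2_xL^\infty_t}^2\lesssim\int\sup_{|t|\leq|I|}|k_M(t,x)|\,dx\lesssim(1+|I|M^3)^{1/2}.
\]
Since \(\omega(M',M)\geq\max\{1,(M'/M)^{3/4}\}\), it follows that
\[
\|\one_Iu\|_{L^2_xL^\infty_t}\lesssim(1+|I|M^3)^{1/4}\|\one_Iu\|_{E_M}.
\]
For \(I\in\Ic_M\) the constant is \(O(\tau_M^{1/4}M^{3/4})\), which proves \eqref{est:max} for \(M\leq N\). If \(M>N\), each member of \(\Ic_N\) is a union of \(\tau_N/\tau_M\) members of \(\Ic_M\). We sum the squares and use
\[
(\tau_N/\tau_M)^{1/2}\tau_M^{1/4}\leq(\tau_N/\tau_M)^{1/4}\leq(M/N)^{1/2}.
\]

For \eqref{est:bil} it suffices to take for \(u,v\) an \(M'\)-wave and an \(N'\)-wave, with \(L^2\) norms \(\omega(M',M)^{-1}\) and \(\omega(N',N)^{-1}\). Suppose \(M'\) and \(N'\) differ by a factor of at least \(64\). On the relevant set, the map \((\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^3+\xi_2^3)\) is at most two-to-one and has Jacobian \(3|\xi_1^2-\xi_2^2|\gtrsim(N')^2\). So Plancherel's theorem gives
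\[
\|uv\|_{L^2}\lesssim(N')^{-1}\omega(N',N)^{-1}\leq N^{-1}.
\]
If instead \(M'\sim N'\), then
\[
\|uv\|_{L^2}\leq\|u\|_{L^2_xL^\infty_t}\|v\|_{L^\infty_xL^2_t}\lesssim(N')^{-\frac14}\Big(\frac M{N'}\Big)^{\frac78}\Big(\frac{N'}N\Big)^{\frac98}=\Big(\frac MN\Big)^{\frac18}M^{\frac34}N^{-1}.\qedhere
\]
\end{proof}

Next we consider smooth multipliers. We write \(|\gamma|_U=\sum_{j\leq r-4}\|\partial_x^j\gamma\|_U\).

\begin{lemma}\label{lem:mult}
For \(|\sigma|\leq s\) we have
\begin{align}
\|\gamma u\|_{A^\sigma}&\lesssim|\gamma|_{L^\infty_{t,x}}\|u\|_{A^\sigma},\qquad A\in\{E,Z,W\},\label{m1}\\
\|\gamma u\|_{Z^{\sigma+1}}&\lesssim|\gamma|_{L^2_xL^\infty_t}\|u\|_{E^\sigma},\label{m2}\\
\|\gamma u\|_{W^\sigma}&\lesssim|\gamma|_{L^2_xL^\infty_t}\|u\|_{Z^\sigma},\label{m3}\\
\|\gamma u\|_{W^{\sigma+1}}&\lesssim|\gamma|_{L^1_xL^\infty_t}\|u\|_{E^\sigma},\label{m4}\\
\|\gamma u\|_{Z^\sigma}&\lesssim|\gamma|_{L^2_tL^\infty_x}\|u\|_{E^\sigma}.\label{m5}
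\end{align}
Moreover, for \(0\leq\sigma\leq s\), multiplication by \(g\in\Gc\) has norm \(O(\|g\|_\Gc)\) on \(X^\sigma\), \(H^\sigma\) and \(l^1H^\sigma\).
\end{lemma}

\begin{proof}
Consider \(P_N(\gamma u_M)\). If \(\frac18\leq M/N\leq8\), each bound follows from H\"older's inequality and \eqref{est:basic} on every set \(I\times Q\). Otherwise let \(H=\max\{M,N\}\). We may replace \(\gamma\) by \(P_{>H/8}\gamma\), whose norm in \(U\) is \(O(H^{4-r}|\gamma|_U)\). The dyadic weights and the use of \eqref{est:EMN} and \eqref{est:change} cost \(O(H^{s+5})\), so these terms are summable. This proves \eqref{m1}--\eqref{m5}.

The bound on \(X^\sigma\) follows from \eqref{m1}, \eqref{m2} and
\[
\Lc(gu)=g\Lc u+3g'u_{xx}+3g''u_x+g'''u.
\]
The other two are \eqref{m1} with \(A=Z\), applied to functions independent of \(t\).
\end{proof}

\begin{proposition}\label{prop:prod}
Let \(\sigma\geq\frac34\) and \(2\leq n\leq m\). Then
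\begin{equation}\label{est:prod}
\|w^1\cdots w^n\|_{Z^{\sigma+1}}\lesssim\sum_i\|w^i\|_{E^\sigma}\prod_{j\neq i}\|w^j\|^\circ_{E^{3/4}}.
\end{equation}
If \(n\geq3\), the same bound holds for the \(W^{\sigma+1}\) norm.
\end{proposition}

\begin{proof}
By symmetry it suffices to sum the terms \(\Pi=P_N(w^1_{N_1}\cdots w^n_{N_n})\) with \(N_1\geq\dots\geq N_n\). These vanish unless \(N\lesssim N_1\). Normalize \(\|w^j\|^\circ_{E^{3/4}}=1\) for \(j\geq2\) and put \(c_M=M^\sigma\|w^1_M\|_{E_M;M}\). For \(j\geq2\), each member of \(\Ic_{N_1}\) lies in a member of \(\Ic_{N_j}\). Hence \eqref{est:basic}, \eqref{est:bil} and \eqref{est:change} give
\begin{gather*}
\|w^j_{N_j}\|_{L^\infty}\lesssim N_j^{-1/4},\\
N^{\sigma+1}\|w^1_{N_1}w^j_{N_j}\|_{L^2_{t,x};N}\lesssim\theta(N_j,N_1)(N/N_1)^\sigma c_{N_1}.
\end{gather*}
Note that \(\sum_{M\leq N_1}\theta(M,N_1)^a\lesssim_a1\) for every \(a>0\). We use the second bound with \(j=2\) and the first for the other factors. Summing in \(N_2,\dots,N_n\) and applying Schur's test in \((N,N_1)\) proves \eqref{est:prod}.

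Now let \(n\geq3\) and \(\{j,k\}=\{2,3\}\). By \eqref{est:max},
\[
\|w^k_{N_k}\|^\circ_{L^2_xL^\infty_t;N}\lesssim(N_1/N)^{1/2}.
\]
We combine this with the \(L^2\) bound for \(w^1_{N_1}w^j_{N_j}\) and take the geometric mean over the two choices of \(j\). This gives
\[
N^{\sigma+1}\|\Pi\|_{L^1_xL^2_t;N}\lesssim\Big(\frac N{N_1}\Big)^{\sigma-\frac12}c_{N_1}\,\theta(N_2,N_1)^{\frac12}\theta(N_3,N_1)^{\frac12}\prod_{i\geq4}N_i^{-\frac14},
\]
which is summed in the same way.
\end{proof}

For quadratic terms the \(W^{\sigma+1}\) bound is replaced by the normal form \eqref{eq:identity}.

\begin{proposition}\label{prop:nf}
We have
\begin{gather}
\|u_xv_x\|_{Y^s}\lesssim\|u\|_{X^{s-1}}\|v\|^\circ_{X^{7/4}}+\|u\|^\circ_{X^{7/4}}\|v\|_{X^{s-1}},\label{est:nf}\\
\|g\,(P_1u)\,v_{xx}\|_{Y^s}\lesssim\|g\|_\Gc\|u\|_B\|v\|_{X^s}.\label{est:nflow}
\end{gather}
\end{proposition}

\begin{proof}
The estimate \eqref{est:prod} with \(\sigma=s-2\) controls \(u_xv_x\) in \(Z^{s-1}\), and hence \(P_1(u_xv_x)\) in \(Z^s\). By \eqref{eq:identity},
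\[
3P_{>1}(u_xv_x)=\Lc\partial_x^{-1}P_{>1}(uv)-\partial_x^{-1}P_{>1}(u\Lc v+v\Lc u).
\]
By symmetry, \eqref{est:nf} follows once we bound \(uv\) in \(E^{s-1}\) and \(u\Lc v\) in \(W^{s-2}\).

Let \(\Pi_1\) and \(\Pi_2\) be Littlewood-Paley pieces of these two products, with output frequency \(N\) and input frequencies \(M\geq M'\) in either order. We use the \(X^{s-1}\) norm for the factor of frequency \(M\). Below, \(c_M\) denotes a sequence whose \(\ell^q\) norm is bounded by the right-hand side of \eqref{est:nf}. Placing the factor of frequency \(M'\) in \(L^\infty\) and using \eqref{est:EMN} and \eqref{est:change}, we get
\[
N^{s-1}\|\Pi_1\|_{E_N;N}\lesssim(N/M)^{s-1-\frac78-2}(M')^{-\frac54}c_M .
\]
For \(\Pi_2\) the sum over \(Q\) plays no role, since the \(L^1_xL^2_t\) norm is additive in \(x\). We place the piece of \(u\) in \(L^2_xL^\infty_t\) and the piece of \(\Lc v\) in \(L^2_{t,x}\). By \eqref{est:max} and \eqref{est:change},
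\[
N^{s-2}\|\Pi_2\|_{L^1_xL^2_t;N}\lesssim(N/M)^{s-2-\frac32}(M')^{-1}c_M .
\]
Here, when \(u\) carries the frequency \(M\), we used \(M^{-1/4}(M')^{-3/4}\leq(M')^{-1}\).

\textbf{High-low interactions.} If \(M'\leq M/16\) then \(N\sim M\), and both bounds are summable in \(M'\).

\textbf{High-high interactions.} If \(M'\sim M\gtrsim N\) then, since \(s\geq\frac{11}4\), the two bounds are \(O((M/N)^{9/8}M^{-5/4}c_M)\) and \(O((M/N)^{3/4}M^{-1}c_M)\). Both are \(O((N/M)^{1/8}c_M)\), and Schur's test completes the proof of \eqref{est:nf}.

For \eqref{est:nflow} choose a nearly optimal decomposition \(P_1u=b_x+e\). After applying \(P_{\leq2}\) we may assume that \(b\) and \(e\) have frequencies \(|\xi|\leq4\). Put \(\gamma=gb\) and \(\tilde\gamma=ge-g'b\), so that \(gP_1u=\gamma_x+\tilde\gamma\). We have \(\|b\|_{L^2_xL^\infty_t}\lesssim\|b\|_{L^2}+\|b_t\|_{L^2}\). By Bernstein's inequality, each of
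\[
|\gamma|_{L^\infty},\quad|\gamma|_{L^2_xL^\infty_t},\quad|\gamma_{xx}|_{L^2_xL^\infty_t},\quad|\Lc\gamma|_{L^2_tL^\infty_x},\quad|\tilde\gamma|_{L^1_xL^\infty_t},\quad|gP_1u|_{L^2_xL^\infty_t}
\]
is therefore \(O(\|g\|_\Gc\|u\|_B)\). The \(Z^{s-1}\) bound now follows from \eqref{m2}. Next, by \eqref{eq:identity},
\[
3g(P_1u)v_{xx}=\Lc(\gamma v)-\big((\Lc\gamma)v+3\gamma_{xx}v_x\big)+\big(3\tilde\gamma v_{xx}-\gamma\Lc v\big).
\]
We bound \(\gamma v\) in \(E^s\) by \eqref{m1}, the first bracket in \(Z^s\) by \eqref{m5} and \eqref{m2}, and the second bracket in \(W^{s-1}\) by \eqref{m4} and \eqref{m3}.
\end{proof}

\begin{proposition}\label{prop:multi}
For \(j\in\{0,1\}\) we have \(\|g\,\partial_x^jy\|_{Y^s}\lesssim\|g\|_{H^r}\|y\|_{X^s}\). For \(2\leq n\leq m\) and \(j_1,\dots,j_n\in\{0,1,2\}\) we have
\[
\Big\|g\prod_{i=1}^n\partial_x^{j_i}y^i\Big\|_{Y^s}\lesssim\|g\|_\Gc\sum_i\|y^i\|_{X^s}\prod_{k\neq i}\big(\|y^k\|^\circ_{X^{11/4}}+\one_{n=2}\|y^k\|_B\big).
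\]
\end{proposition}

\begin{proof}
The first estimate follows from \eqref{m2}. For \(n\geq3\) we apply Proposition \ref{prop:prod} with \(\sigma=s-2\), followed by \eqref{m1}. For \(n=2\) and \(j_1,j_2\leq1\) we do the same with \(\sigma=s-1\).

It remains to treat \(n=2\) and \(j_2=2\). Put \(v=\partial_xy^2\). If \(j_1\geq1\) put \(u=\partial_x^{j_1-1}y^1\). If \(j_1=0\), we estimate the contribution of \(P_1y^1\) by \eqref{est:nflow} and put \(u=\partial_x^{-1}P_{>1}y^1\). In both cases we are left with
\[
gu_xv_x=(gu)_xv_x-g'uv_x .
\]
The first term is bounded by \eqref{est:nf} and Lemma \ref{lem:mult}. For the second, \eqref{est:prod} bounds \(uv_x\) in \(Z^{s-1}\). Then \eqref{m1} and \eqref{m3} bound \(g'uv_x\) in \(Z^{s-1}\cap W^{s-1}\).
\end{proof}

\section{Scaling}\label{sect:scaling}

Let \(\|u_0\|_*<R\) and let \(K\) be dyadic. We set
\[
\phi=P_{\leq K}u_0,\qquad\Phi(x)=(J\phi)(x/K),\qquad v(t,x)=K^2(u-\phi)(t/K^3,x/K),
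\]
and write \(\Phi=(\Phi_0,\Phi_1,\Phi_2)\). This scaling preserves the size of \(u_{xx}\). By Taylor's formula, \eqref{eq:main} on \([0,K^{-3}]\) is equivalent to
\[
\Lc v=\rho+\sum_{1\leq|\beta|\leq m}h_\beta(Jv)^\beta,\qquad v(0)=v_0=K^2(P_{>K}u_0)(\cdot/K)
\]
on \([0,1]\), where \(\beta=(\beta_0,\beta_1,\beta_2)\) and
\[
\rho=K^{-1}F(\Phi)-\partial_x\Phi_2,\qquad h_\beta=\frac{K^{-1-2\beta_0-\beta_1}}{\beta!}(\partial^\beta F)(\Phi).
\]
The coefficient of \(v_{xx}\) in the linear part is \(a=K^{-1}F_{z_2}(\Phi)\). With \(A(x)=\frac13\int_0^xa\) we have
\[
e^{-A}(\partial_x^3-a\partial_x^2)e^A=\partial_x^3+(a'-\tfrac13a^2)\partial_x+\tfrac13a''-\tfrac2{27}a^3 .
\]
So \(y=e^{-A}v\) solves an equation of the form
\begin{equation}\label{eq:model}
\Lc y=f+\sum_{1\leq|\beta|\leq m}g_\beta(x)(Jy)^\beta,\qquad y(0)=y_0,\qquad g_{(0,0,1)}=0,
\end{equation}
with \(f=e^{-A}\rho\) and \(y_0=e^{-A}v_0\). We put \(\kappa=K^{-3/4}\) and
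\[
\delta=\|y_0\|_{H^{11/4}}+\|f\|_{L^2_tH^{11/4}}+\kappa\|y_0\|_V+\kappa\|f\|_V+\sum_{|\beta|=1}\|g_\beta\|_{H^r}.
\]

\begin{proposition}\label{prop:scale}
There is \(C=C(F,s)\) such that, with \(C_R=Ce^{C(R+R^d)}\),
\begin{equation}\label{est:scale}
\|e^{\pm A}\|_\Gc\leq C_R,\qquad\delta\leq RC_RK^{-1/4},\qquad\sum_{|\beta|\geq2}\|g_\beta\|_\Gc\leq C_RK^{-1}.
\end{equation}
For fixed \(K\), the functions \(e^A,y_0,f,g_\beta\) depend analytically on \(u_0\in\Dc^s\) in these norms, with Lipschitz bounds on bounded sets. The same is true of \(y_0\) and \(f\) in \(H^s\), and in \(l^1H^s\) if \(\Dc^s=l^1H^s\).
\end{proposition}

\begin{proof}
The function \(\Phi\) has frequencies \(|\xi|\leq2\) and satisfies
\[
\|\Phi\|_{L^\infty}\lesssim R,\qquad\|\Phi\|_{L^2}\lesssim K^{1/2}R,\qquad\|\Phi'\|_{L^2}\lesssim K^{-1/2}\|\phi\|_{H^3}\lesssim K^{-1/4}R .
\]
As \(F\) vanishes to second order at the origin, we obtain
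\begin{gather*}
\sum_{|\beta|=1}\|h_\beta\|_{H^{r+2}}\lesssim K^{-1/2}R\jb R^m,\qquad\sum_{|\beta|\geq2}\|h_\beta\|_\Gc\lesssim K^{-1}\jb R^m,\\
\|\rho\|_{H^r}\lesssim K^{-1/4}R\jb R^m,\\
\|\rho\|_V\leq K^{-1}\|F(\Phi)\|_{L^1}+\|\Phi_2\|_{L^2}\lesssim K^{1/2}R\jb R^m .
\end{gather*}
Since \(v_0\) has frequencies \(|\xi|\geq1\), we also have \(\|v_0\|_V\lesssim\|v_0\|_{H^{11/4}}\lesssim K^{-1/4}R\).

Next, \(3A(x)=\int_0^{x/K}F_{z_2}(J\phi)\). The linear part of the integrand is \(c_0P_1u_0\) plus the derivative of a function bounded by \(O(R)\). A monomial of degree \(n\), \(2\leq n\leq d\), has \(L^1\) norm \(O(R^n)\). Hence \(\|A\|_{L^\infty}\lesssim R+R^d\), and
\[
\|e^{\pm A}\|_\Gc\lesssim e^{\|A\|_{L^\infty}}\jb{\|a\|_{H^r}}^{r+1}
\]
gives the first bound in \eqref{est:scale}.

Each \(g_\beta\) is a sum of terms \(e^{(|\beta|-1)A}h_{\beta'}p(a,a')\), with \(|\beta'|=|\beta|\) and \(p\) a polynomial. For \(|\beta|=1\) there are also the terms displayed above \eqref{eq:model}. The other two bounds follow.

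Finally, \(A,h_\beta,\rho,v_0\) are bounded polynomial functions of \(u_0\in\Dc^s\), and the exponential is entire on \(\Gc\). In the case of \(l^1H^s\) we use Lemma \ref{lem:mult} and the boundedness of dilation by \(K^{\pm1}\) on \(l^1H^s\). The latter holds, with a constant depending on \(K\), because dilation changes all frequencies and interval lengths by fixed factors.
\end{proof}

\section{Linear Estimates}\label{sect:lin}

Choose \(\psi\) in the definition of \(k_N\) so that \(\tilde P_N=\psi(D/N)\) satisfies \(\tilde P_NP_N=P_N\) and \(e^{-t\partial_x^3}\tilde P_Nh\) is an \(N\)-wave for every \(h\in L^2\).

\begin{lemma}\label{lem:duhamel}
Let \(t_0\in[0,1]\) and
\[
u(t)=e^{-(t-t_0)\partial_x^3}\tilde P_Nh+\int_0^te^{-(t-t')\partial_x^3}\tilde P_N(f^1+f^2)(t')\,dt'.
\]
Then
\begin{equation}\label{est:duhamel}
\|u\|_{E_N}\lesssim\|h\|_{L^2}+\|f^1\|_{L^1_tL^2_x}+N^{-1}\|f^2\|_{L^1_xL^2_t}.
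\end{equation}
If, in setting (b), \(h,f^1,f^2\) are supported in \(x\in Q\) for a single \(Q\in\Qc_N\), then \(\|u\|_{E_N;N}\) obeys the same bound.
\end{lemma}

\begin{proof}
The contributions of \(h\) and \(f^1\) are bounded by the definition of \(E_N\) and \eqref{est:super}. If \(N=1\), Young's inequality gives \(\|\tilde P_1f^2\|_{L^2_{t,x}}\lesssim\|f^2\|_{L^1_xL^2_t}\), so \(f^2\) is covered as well. We may thus assume that \(N\geq2\) and \(u=(\one_{t>0}k_N)*f\), where \(f=f^2\) is extended by zero in time. The difference \(\one_{t>0}-\one_{x<0}\) is supported in \(xt\geq0\). So \eqref{est:kernel} gives
\[
\one_{t>0}k_N=\one_{x<0}k_N+\tilde k,\qquad|\tilde k|\lesssim N\jb{Nx}^{-2}\jb{N^3t}^{-2}.
\]

The first term contributes \(\int\one_{x<x'}z_{x'}(t,x)\,dx'\), where \(z_{x'}\) is the \(N\)-wave with
\[
\hat z_{x'}(0,\xi)=\psi(\xi/N)e^{-ix'\xi}\int e^{-it'\xi^3}f(t',x')\,dt'.
\]
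Plancherel's theorem in the variable \(\xi^3\) gives \(\|z_{x'}(0)\|_{L^2}\lesssim N^{-1}\|f(\cdot,x')\|_{L^2_t}\), and we conclude by \eqref{est:super}.

For the second term, take \(\chi\in L^1(\R)\) with \(\chi(t)\gtrsim\jb t^{-2}\) and \(\hat\chi\) supported in \([-\frac12,\frac12]\). The convolution of \(\jb t^{-2}\) with a Fej\'er kernel will do. Put \(G_{x'}=N^3\chi(N^3\cdot)*|f(\cdot,x')|\). Then
\[
|\tilde k*f|(t,x)\lesssim N^{-2}\int\jb{N(x-x')}^{-2}G_{x'}(t)\,dx'.
\]
Fix \(x'\). The function \(e^{iN^3t}G_{x'}(t)\) has time frequencies in \([\frac12N^3,\frac32N^3]\). It is therefore the trace at \(x=x'\) of an \(N\)-wave \(z\) with \(\|z(0)\|_{L^2}\lesssim N\|f(\cdot,x')\|_{L^2_t}\). Since \(z(t)\) has frequencies \(O(N)\),
\[
G_{x'}(t)=|z(t,x')|\lesssim\int N\jb{N(x'-x'')}^{-2}|z(t,x'')|\,dx''.
\]
It follows that
\[
\jb{N(x-x')}^{-2}G_{x'}(t)\lesssim\int N\jb{N(x-x'')}^{-2}|z(t,x'')|\,dx''.
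\]
By \eqref{est:super} the right-hand side has \(E_N\) norm \(O(N\|f(\cdot,x')\|_{L^2_t})\). Integrating in \(x'\) proves \eqref{est:duhamel}.

For the last statement, normalize the right-hand side of \eqref{est:duhamel} to be \(1\). Then \(h,f^1,f^2\) have \(L^1\) norm \(O(N)\). If \(Q'\in\Qc_N\) is at distance \(jN^2\) from \(Q\) with \(j\geq100\), then \eqref{est:kernel} gives \(|u|\lesssim N^2(jN^3)^{-10}\) on \([0,1]\times Q'\). Moreover \(\|\one_{Q'}\|_{E_N}\lesssim N\). To see this, use a translate of the wave with \(\hat z(0)=N^2\one_{[N,N+cN^{-2}]}\), where \(c\) is a small constant. These intervals \(Q'\) therefore contribute \(O(1)\) in total. For the remaining \(O(1)\) intervals we use \eqref{est:duhamel}.
\end{proof}

\begin{proposition}\label{prop:lin}
Let \(u\in C([0,1],L^2)\) solve \(\Lc u=f\). Then
\begin{equation}\label{est:lin}
\|u\|_{X^s}\lesssim\|f\|_{Y^s}+\left\{\begin{array}{ll}\|u(0)\|_{H^s}&\text{in (a), and in (c) with }\Lambda=\infty,\\\|u(0)\|_{l^1H^s}&\text{in (b)},\\\|u\|_{L^\infty_tH^s}&\text{in (c) with }\Lambda<\infty.\end{array}\right.
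\end{equation}
Moreover,
\begin{equation}\label{est:B}
\|u\|_B\lesssim\|u(0)\|_V+\|f\|_V+\|u\|_{L^2_{t,x}}.
\end{equation}
\end{proposition}

\begin{proof}
Write \(f=\Lc h+f^1+f^2\). Each \(h_N\) is continuous in time with values in \(L^2\), since \(\partial_th_N\in L^2_{t,x}\). So for \(I\in\Ic_N\) with left endpoint \(t_0\) we have \(\|h_N(t_0)\|_{L^2(Q)}\lesssim\|\one_{I\times Q}h_N\|_{E_N}\). On \(I\) we write Duhamel's formula for \(u_N-h_N\), starting from \(t_0\). We split the data and the forcing \(\one_I(f_N^1+f_N^2)\) according to \(\Qc_N\) and apply Lemma \ref{lem:duhamel} to each piece. This gives
\begin{align*}
\|u_N\|_{E_N;N}\lesssim{}&\sup_{I\in\Ic_N}\sum_{Q\in\Qc_N}\|u_N(t_0)\|_{L^2(Q)}+\|h_N\|_{E_N;N}\\&+\|f^1_N\|_{L^2_{t,x};N}+N^{-1}\|f^2_N\|_{L^1_xL^2_t;N}.
\end{align*}
As \(\|\Lc u\|_{Z^{s-1}}\leq\|f\|_{Y^s}\), we obtain \eqref{est:lin}. The estimate \eqref{est:B} follows by inserting decompositions of \(u(0)\) and \(f\) in \(V\) into
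\begin{equation}\label{eq:low}
P_1u(t)=P_1u(0)+\int_0^tP_1(f-u_{xxx})\,dt'.\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Let \(C_0\) be the value of \(C_R\) at \(R=1\), and let \(\epsilon=\epsilon(F,s)>0\) be small. We choose \(K\) so that
\begin{equation}\label{eq:small}
\delta\leq\epsilon,\qquad\sum_{|\beta|\geq2}\|g_\beta\|_\Gc\leq C_0\kappa .
\end{equation}
By \eqref{est:scale}, this holds with \(K=1\) if \(R\leq\min\{1,\epsilon/C_0\}\). For any \(R\) it holds as soon as \(K^{1/4}\geq C_R(R/\epsilon+1/C_0)\). Hence we may take \(K\) depending only on \(R\), with \(K^3\leq e^{C(R+R^d)}\) for a suitable \(C=C(F,s)\).

\subsection{Existence}

We use setting (b) if \(\Dc^s=l^1H^s\), and setting (a) otherwise. For \(0\leq\nu\leq1\) let
\[
\tn y=\|y\|^\circ_{X^{11/4}}+\kappa\|y\|_B+\nu\|y\|_{X^s}.
\]
Let \(\Tc y\) be the solution of the linear equation whose data and right-hand side are those of \eqref{eq:model}. We write
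\[
\Tc y=\Tc_0+\Tc_1y+\sum_{n=2}^m\Tc_n(y,\dots,y),
\]
where \(\Tc_n\) is \(n\)-linear. Choose \(\nu>0\) so small that the norms of \(\nu y_0\) and \(\nu f\) in \(H^s\), respectively \(l^1H^s\), are at most \(\epsilon\).

We apply \eqref{est:lin} and Proposition \ref{prop:multi} twice: once in the chosen setting, and once in setting (c) with \(s=\frac{11}4\) and \(\Lambda=\infty\). Each resulting term contains at most one \(X^s\) norm and at most one \(B\) seminorm. The latter costs a factor \(\kappa^{-1}\), which is absorbed by \eqref{eq:small}. For the \(B\) seminorm of the output we use \eqref{est:B} and
\begin{equation}\label{est:L1}
\|g_\beta(Jy)^\beta\|_{L^1_{t,x}}\lesssim\left\{\begin{array}{ll}\|g_\beta\|_{L^2}\|y\|_{L^\infty_tH^2},&|\beta|=1,\vspace{3pt}\\\|g_\beta\|_{L^\infty}\|Jy\|^{|\beta|}_{L^\infty_t(L^2\cap L^\infty)},&|\beta|\geq2,\end{array}\right.
\end{equation}
together with its multilinear form. The norms of \(y\) in \eqref{est:L1} are controlled by \(\|y\|^\circ_{X^{11/4}}\). We conclude that, uniformly in \(\kappa\) and \(\nu\),
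\begin{equation}\label{est:T}
\tn{\Tc_0}\lesssim\epsilon,\qquad\tn{\Tc_1y}\lesssim\epsilon\tn y,\qquad\tn{\Tc_n(y^1,\dots,y^n)}\lesssim\prod_i\tn{y^i}.
\end{equation}
So \(\Tc\) is a contraction, with constant \(\frac12\), on a ball \(\{\tn y\leq C\epsilon\}\). Its fixed point gives the solution
\[
u(t,x)=\phi(x)+K^{-2}(e^Ay)(K^3t,Kx),\qquad0\leq t\leq K^{-3}.
\]
By Lemma \ref{lem:mult}, \(u\) is continuous with values in \(H^s\), respectively \(l^1H^s\).

For \(\Mc^s\) we apply \eqref{eq:low} to the original equation and get
\begin{equation}\label{est:prim}
[u(t)-u(t')]\lesssim\int_{t'}^t\big(\|u\|_{L^2}+\|F(Ju)\|_{L^1}\big)\,dt'',\qquad t'\leq t.
\end{equation}
Thus \(u\in C([0,K^{-3}],\Mc^s)\) when \(u_0\in\Mc^s\).

\subsection{Dependence on initial data}

On a bounded subset of \(\{u_0\in\Dc^s:\|u_0\|_*<R\}\) we can use the same \(K\) and \(\nu\) for all data. The operators \(\Tc_n\) depend linearly and boundedly on \((y_0,f,g_\beta)\). By Proposition \ref{prop:scale}, the iterates \(\Tc^k0\) are analytic in \(u_0\). They converge uniformly, so \(y\) is analytic in \(u_0\). If primes denote the objects associated with other data \(u_0'\), then
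\[
\tn{y-y'}\leq2\tn{\Tc y'-\Tc'y'}\leq C\|u_0-u_0'\|_{\Dc^s},
\]
with \(C\) depending on the bounded set. Both properties pass to \(u\). In the case of \(\Mc^s\) we also use that the integral in \eqref{eq:low}, with \(f=F(Ju)\), is a bounded polynomial map from \(C([0,T],H^s)\) to \(C([0,T],\Mc^s)\).

\subsection{Uniqueness}

We first show that every small solution of \eqref{eq:model} lies in the space used above.

\begin{lemma}\label{lem:uniq}
Assume \eqref{eq:small} with \(\epsilon\) sufficiently small. Then \eqref{eq:model} has at most one solution \(y\in C([0,1],H^{11/4})\) with \(\|y\|_{L^\infty_tH^{11/4}}\leq\epsilon\).
\end{lemma}

\begin{proof}
Let \(y\) be such a solution. By \eqref{est:B} and \eqref{est:L1} we have \(\kappa\|y\|_B\lesssim\epsilon\). Let \(n_\Lambda\) be the \(X^{11/4}\) norm of \(y\) in setting (c).

As \(H^{3/4}\) is an algebra, \(\tilde f=\Lc y-f\) has norm \(O(\epsilon)\) in \(L^\infty_tH^{3/4}\). On an interval \(I\) of length \(N^{-2}\) we therefore have
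\[
N^{7/4}\|\one_I\tilde f_N\|_{L^2_{t,x}}+N^{11/4}\|\one_I\tilde f_N\|_{L^1_tL^2_x}\lesssim\epsilon .
\]
The same bound holds for \(f\) by \eqref{eq:small}. So \eqref{est:duhamel} gives \(n_1\leq C_1\epsilon\) for some constant \(C_1\).

Doubling \(\Lambda\) multiplies each \(\tau_N\) by at most \(4\), so \(n_{2\Lambda}\leq4n_\Lambda\). In particular \(n_\Lambda\) is finite for all finite \(\Lambda\). Enlarging \(C_1\) if necessary, \eqref{est:lin} and Proposition \ref{prop:multi} give
\[
n_\Lambda\leq C_1(\epsilon+\epsilon n_\Lambda+n_\Lambda^2+n_\Lambda^m),
\]
with \(C_1\) independent of \(\Lambda\). If \(n_\Lambda\leq2C_1\epsilon\), then \(n_{2\Lambda}\leq8C_1\epsilon\), and the last inequality improves this to \(n_{2\Lambda}\leq2C_1\epsilon\). By induction \(n_\Lambda\leq2C_1\epsilon\) for all finite \(\Lambda\). Since \(\tau_N=1\) once \(\Lambda\geq N\), the bound also holds for \(\Lambda=\infty\).

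Thus \(y\) is a fixed point of \(\Tc\) and \(\tn y\lesssim\epsilon\) for \(\nu=0\). By \eqref{est:T}, two such fixed points coincide.
\end{proof}

Now let \(u\in C([0,T'],H^{11/4})\) be any solution of \eqref{eq:main} with \(\|u_0\|_*<\infty\), and define \(v\) and \(y\) as in Section \ref{sect:scaling}. The equation shows that \(u_t\) is bounded in \(H^{-1/4}\). So for \(t\leq K^{-3}\) we have \(\|P_{\leq K}(u(t)-u_0)\|_{L^2}\leq C(u)K^{-11/4}\). Writing
\[
u(t)-\phi=P_{\leq K}(u(t)-u_0)+P_{>K}u(t)
\]
and rescaling, we get \(\|v\|_{L^\infty_tH^{11/4}}\leq C(u)K^{-1/4}\). Since \(\|e^{-A}\|_\Gc\) is bounded uniformly in \(K\), Lemma \ref{lem:uniq} applies for all large \(K\). Hence two solutions with data \(u_0\) agree for a short time. By \eqref{est:prim}, \(\|u(t)\|_*\) stays finite, so the argument can be restarted at any time up to which they agree. They therefore agree on \([0,T']\). This completes the proof of Theorem \ref{thm:main}. \qed

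\begin{remark}\label{rem:persist}
The time \(T\) depends on the data only through \(\|u_0\|_*\). By \eqref{est:prim} and uniqueness, a solution in \(C([0,T'],H^{11/4})\) with data in \(\Dc^s\) therefore belongs to \(C([0,T'],\Dc^s)\).
\end{remark}

\section{Proofs of Theorems \ref{thm:ill} and \ref{thm:time}}\label{sect:sharp}

\subsection{Norm inflation}

We pass from approximate to exact solutions using the endpoint case of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:stab}
Given \(R,\tau>0\) there are \(\delta_0,C>0\) with the following property. Suppose \(\tilde u\in C([0,\tau],\Mc^{11/4})\) has norm at most \(R\) and
\[
\delta_1:=\|u_0-\tilde u(0)\|_{\Mc^{11/4}}+\|\Lc\tilde u-F(J\tilde u)\|_{L^\infty_t(H^{11/4}\cap L^1)}\leq\delta_0 .
\]
Then \eqref{eq:main} has a solution on \([0,\tau]\), and \(\|u-\tilde u\|_{L^\infty_t\Mc^{11/4}}\leq C\delta_1\).
\end{lemma}

\begin{proof}
Add to \eqref{eq:main} a forcing term \(e\) of norm at most \(1\) in \(L^\infty_t(H^{11/4}\cap L^1)\). In Section \ref{sect:scaling} this adds \(K^{-1}e(t/K^3,x/K)\) to \(\rho\). This function is \(O(K^{-1/2})\) in \(L^2_tH^{11/4}\) and \(O(1)\) in \(L^1_{t,x}\), so \eqref{eq:small} still holds for large \(K\). Section \ref{sect:proof} then gives existence, uniqueness and Lipschitz dependence on \((u_0,e)\), for data of norm at most \(R+1\) in \(\Mc^{11/4}\) and for a time depending only on \(R\). Since \(\tilde u\) solves such a forced equation, the lemma follows by applying this finitely many times.
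\end{proof}

\begin{lemma}\label{lem:nls}
For any \(\Gamma,\epsilon>0\) there are \(\tau\in(0,\epsilon)\) and a solution \(w\in C^\infty([0,\tau],\mathcal{S}(\R))\) of
\begin{equation}\label{eq:nls}
w_t+3iw_{\eta\eta}=3|w|^2w
\end{equation}
such that \(\hat w(0)\) has compact support and \(\|w(\tau)\|_{L^2}\geq\Gamma\|w(0)\|_{L^2}>0\).
\end{lemma}

\begin{proof}
Choose \(b_0\) with \(\hat b_0\in C_c^\infty\) even and nonnegative, and \(b_0(0)=1\). Then \(b_0\) is real and \(|b_0|\leq1\). Consider
\[
b_t+3i\mu b_{\eta\eta}=3|b|^2b,\qquad b(0)=b_0 .
\]
For \(\mu=0\) the solution is \(b_0(1-6tb_0^2)^{-1/2}\). Its \(L^2\) norm tends to infinity as \(t\uparrow\frac16\), because \(1-b_0^2=O(\eta^2)\). Fix \(t_1<\frac16\) at which this norm exceeds \(2\Gamma\|b_0\|_{L^2}\).

For small \(\mu>0\), Duhamel's formula and Gronwall's inequality in the algebra \(H^1\) show that the solution \(b\) exists on \([0,t_1]\) and stays within \(O(\mu)\) of the explicit one. It remains Schwartz, by the usual energy estimates for \(\eta^j\partial_\eta^kb\). We take \(w(t,\eta)=\lambda b(\lambda^2t,\lambda\mu^{1/2}\eta)\) and \(\tau=\lambda^{-2}t_1\) with \(\lambda\) large.
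\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Fix \(w\) and \(\tau\) as in Lemma \ref{lem:nls}, with \(\Gamma\) to be chosen. Take \(\alpha\) with \(c\alpha^2=-1\); it is real if \(c<0\). For large dyadic \(N\) let
\[
\vartheta=Nx+N^3t,\qquad\eta=N^{-1/2}(x+3N^2t),
\]
and
\[
u^1=\alpha N^{-3}\big(w(t,\eta)e^{i\vartheta}+\bar w(t,\eta)e^{-i\vartheta}\big).
\]

\textbf{A single wave packet.} We write \(\mathcal{O}(N^{-a})\) for a finite sum of terms \(N^{-a}p(t,\eta)e^{ik\vartheta}\), with \(p\) bounded in \(C^\infty([0,\tau],\mathcal{S})\) uniformly in \(N\). Such a term has norm \(O(N^{3-a})\) in \(H^{11/4}\cap L^1\), and \(O(N^{1/2-a})\) if \(k=0\). A direct computation gives
\begin{equation}\label{eq:wkb}
\begin{split}
e^{-ik\vartheta}\Lc(pe^{ik\vartheta})={}&i(k-k^3)N^3p+3(1-k^2)N^{3/2}p_\eta\\&+p_t+3ikp_{\eta\eta}+N^{-3/2}p_{\eta\eta\eta}.
\end{split}
\end{equation}
We have \(u^1_x=\mathcal{O}(N^{-2})\) and \(u^1_{xx}=-N^2u^1+\mathcal{O}(N^{-5/2})\). So
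\[
F(Ju^1)=\sum_{|k|\leq m}F_k(t,\eta)e^{ik\vartheta},\qquad F_k=\mathcal{O}(N^{-2}).
\]
Only monomials of odd degree contribute to \(F_{\pm1}\), and all of these other than \(cu_{xx}^3\) are \(\mathcal{O}(N^{-4})\). Since \(-c\alpha^3=\alpha\), the equations \eqref{eq:nls} and \eqref{eq:wkb} give
\[
\Lc u^1=F_1e^{i\vartheta}+F_{-1}e^{-i\vartheta}+\mathcal{O}(N^{-4}).
\]
We remove the higher harmonics by setting
\[
\tilde u=u^1+\sum_{|k|\geq2}\frac{F_ke^{ik\vartheta}}{i(k-k^3)N^3}=u^1+\mathcal{O}(N^{-5}).
\]
Then \(F(J\tilde u)=F(Ju^1)+\mathcal{O}(N^{-4})\), and by \eqref{eq:wkb},
\[
\Lc\tilde u-F(J\tilde u)=-F_0+\mathcal{O}(N^{-7/2}).
\]
This error is \(O(N^{-1/2})\) in \(H^{11/4}\cap L^1\), while \(\tilde u\) is bounded in \(\Mc^{11/4}\) uniformly in \(N\). By Lemma \ref{lem:stab}, the solution \(u^N\) with data \(u^1(0)\) exists on \([0,\tau]\) for large \(N\), and \(\|u^N-u^1\|_{L^\infty_tH^{11/4}}\to0\).

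Let \(\mu_N=N^{s-11/4}\|w(0)\|_{L^2}\), which tends to zero. The function \(u^1(0)\) has frequencies \(\pm N+O(N^{-1/2})\) and is concentrated on an interval of length \(O(N^{1/2})\). So for large \(N\),
\begin{equation}\label{est:packet}
\|u^N(0)\|_{\Dc^s}\lesssim\mu_N,\qquad N^s\|P_Nu^N(\tau)\|_{L^2}\gtrsim\Gamma\mu_N,
\end{equation}
with constants independent of \(w\), \(\Gamma\) and \(N\).

\textbf{Many wave packets.} Fix \(N\) and an integer \(n\geq1\), and now let
\[
\tilde u(t,x)=\sum_{j=1}^nu^N(t,x-jL).
\]
Each monomial in \(\Lc\tilde u-F(J\tilde u)\) contains two different translates. By Remark \ref{rem:persist} the orbit of \(u^N\) is compact in \(H^5\). So the error tends to zero in \(L^\infty_t(H^3\cap L^1)\) as \(L\to\infty\). By Lemma \ref{lem:stab}, the solution \(u\) with data \(\tilde u(0)\) exists on \([0,\tau]\) for large \(L\), and \(u-\tilde u\to0\) in \(L^\infty_tH^{11/4}\). It is smooth by Remark \ref{rem:persist}.

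Let \(p=1\) if \(\Dc^s=l^1H^s\), and \(p=2\) otherwise. For large \(L\), \eqref{est:packet} gives
\[
\|u(0)\|_{\Dc^s}\lesssim n^{1/p}\mu_N,\qquad\|u(\tau)\|_{\Dc^s}\gtrsim\Gamma n^{1/p}\mu_N .
\]
For the upper bound with \(p=2\) we used the asymptotic orthogonality of the translates and \(P_1u(0)=0\). For the lower bound we restricted \(P_Nu(\tau)\) to the separated intervals \(|x-jL|<L/4\).

To finish, take \(\Gamma\) to be a large multiple of \(\epsilon^{-2}\). Then take \(N\) large, choose \(n\) so that \(n^{1/p}\mu_N\) is comparable to a small fixed multiple of \(\epsilon\), and take \(L\) large. If \(F\) and \(\alpha\) are real, so is \(u\).
\end{proof}

\subsection{The time of existence}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Let \(u\in C([0,T],H^{11/4})\) be a solution with data in \(C_c^\infty\). By Remark \ref{rem:persist} it is continuous with values in every \(H^k\). We recall the linearization from \cite{Ca}. Put \(\Psi=\int_{-\infty}^xu^2\) and \(v=ue^\Psi\). The equation and the product rule give
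\begin{align*}
\Psi_t&=-(2uu_{xx}-u_x^2+6u^3u_x+u^6),\\
e^{-\Psi}v_{xxx}&=u_{xxx}+5u^2u_{xx}+8uu_x^2+9u^4u_x+u^7 .
\end{align*}
Hence \(\Lc v=0\). Moreover, for \(0\leq t\leq T\),
\begin{equation}\label{eq:nonzero}
1+2\int_{-\infty}^0v(t,x)^2\,dx=e^{2\Psi(t,0)}\neq0 .
\end{equation}
We construct data for which \eqref{eq:nonzero} fails.

Fix an integer \(k>s\) and a real \(\chi\in C_c^\infty((1,2))\) with \(\|\chi\|_{L^2}=1\). For large \(\lambda\) let \(\Omega=e^{\lambda^2/k}\), \(t_0=\Omega^{-2}\), and
\[
v_1=\lambda\chi\exp\Big(\lambda^2\int_{-\infty}^x\chi^2\Big),\qquad v_2=\sqrt2\,\chi(x-1)\cos(\Omega x).
\]
For \(\zeta\in\mathbb{C}\) with \(|\zeta|\leq1\) define, using the principal square root,
\[
u_0=\lambda\chi+\zeta v_2\Big(e^{2\lambda^2}+2\zeta^2\int_{-\infty}^xv_2^2\Big)^{-1/2}.
\]
For \(x\geq2\), \(2\Psi(0,x)\) is the principal logarithm of the expression in brackets. Therefore \(v(0)=v_1+\zeta v_2\). The second term of \(u_0\) has \(C^k\) norm \(O(e^{-\lambda^2}\Omega^k)=O(1)\). As \(u_0\) is supported in \([1,3]\) and \(k>s\), we get \(\|u_0\|_{l^1H^s}\lesssim\|u_0\|_{C^k}\lesssim\lambda\).

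The Taylor polynomials in \(t\) of \(e^{-t\partial_x^3}v_1\) are supported in \([1,2]\). So, as \(\lambda\to\infty\),
\[
\|e^{-t_0\partial_x^3}v_1\|_{L^2(-\infty,0)}\leq t_0^k\|\partial_x^{3k}v_1\|_{L^2}\lesssim\lambda^{6k+1}e^{-\lambda^2}\to0 .
\]
Since \(t_0(\Omega+\xi)^3=\Omega+3\xi+3\xi^2/\Omega+\xi^3/\Omega^2\), we also have
\[
\big\|e^{-t_0\partial_x^3}v_2-\sqrt2\,\chi(x+2)\cos(\Omega x+\Omega)\big\|_{L^2}\to0,
\]
and \(\chi(x+2)\) is supported in \((-1,0)\). Therefore the coefficients of the quadratic polynomial
\[
\zeta\mapsto1+2\int_{-\infty}^0\big(e^{-t_0\partial_x^3}(v_1+\zeta v_2)\big)^2\,dx
\]
converge to those of \(1+2\zeta^2\). For large \(\lambda\) it has a root with \(|\zeta|\leq1\). For this \(\zeta\), \eqref{eq:nonzero} shows that there is no solution on \([0,t_0]\), where \(t_0=e^{-2\lambda^2/k}\). The theorem follows by taking \(\lambda\) to be a small multiple of \(R\).
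\end{proof}

\end{document}
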